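# Random probing for rational approximation: common poles and error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large vector-valued function is often approximated by fitting a rational function to a few random projections, called probes, and reusing its poles. The available error bounds require the poles to be independent of the probes, which is not how these methods are used. We remove this requirement. If $n$ poles approximate one Gaussian probe within $\varepsilon$ on a connected compact set, then the same poles, each taken twice, approximate the whole function within $Cn^{3/2}\delta^{-1/2}\varepsilon$. This holds with probability at least $1-\delta$ for all choices of the poles at once, and $C$ is an absolute constant. With $\ell$ probes, $\lfloor n/\ell\rfloor$ additional poles suffice and in general are necessary. The poles of the sketch can therefore be trusted as they stand exactly when $\ell>n$. On finite sets we prove a weighted least-squares bound and show that the uniform error can be exponentially large relative to $\varepsilon$.

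*Keywords:* rational approximation, random sketching, AAA algorithm, nonlinear eigenvalue problems, Hankel operators

## 1 Introduction

Rational approximation with a common denominator is a standard tool for nonlinear eigenvalue problems, transfer functions and frequency sweeps in scattering. Given a compact set $K\subset\mathbb C$ and a function $F:K\to\mathbb C^N$, one looks for a few poles that serve all the components of $F$. Once they are known, the numerators follow from a linear problem. The poles can be computed by the AAA algorithm [14] in its set-valued form [13], at a cost proportional to $N$.

To avoid this cost, Elsworth and Güttel [7] computed the poles from one random scalar projection of $F$. The result is not always accurate [10]. Güttel, Kressner and Vandereycken [12] report an example in which the projection is resolved below $10^{-10}$ while the error for $F$ stalls near $10^{-5}$. They proposed sketchAAA, which uses $\ell$ projections. Related sketches are used in [2, 17].

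In this paper we determine what a small error for the sketch implies about $F$. The analysis in [12] compares the two errors for an approximation operator that is independent of the probes. Its authors stress that this does not cover their algorithm, whose output depends on the probes [12, Section 3]. More recently, Shao and Nakatsukasa [18] bounded the probability that a sketch suppresses a pole of a resolvent, and studied the accuracy of the computed eigenvalues. Those results concern eigenvalues rather than the approximation of the unsketched function. To our knowledge, the question left open in [12] has remained unanswered.

Section 1.1 summarizes the results. Section 2 fixes the setting and recalls the classical tools. Section 3 contains the probabilistic estimates, which Section 4 turns into error bounds. Section 5 gives extremal examples, and Section 6 lists the remaining questions. All proofs are collected in the Appendix.

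### 1.1 Main contributions

Our bounds hold simultaneously for all approximants of the sketch. They thus apply to any algorithm that reaches the prescribed tolerance. The function $F$ need only be continuous, and the constants depend on neither $F$, $N$ nor $K$.

**One probe.** On a connected compact set, one probe is enough if the computed denominator is squared (Theorem 4.1). For the rank-one probes of [7], its fourth power is enough (Corollary 4.3).

**The number of missing poles.** A degree-$n$ approximant of $\ell$ probes misses at most $\lfloor n/\ell\rfloor$ poles (Theorem 4.4). With one pole fewer, no bound proportional to $\varepsilon$ holds, even if all poles may be relocated (Proposition 5.1). In particular, for $\ell\le n$ the error of the sketch does not certify any degree-$n$ approximant of $F$.

**The target set.** On an arbitrary compact set, the squared denominator is accurate in a weighted least-squares norm (Proposition 4.5). Connectedness cannot be dropped from the uniform bound, since on finite sets the loss can be exponential in $n$ (Proposition 5.3).

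## 2 Rational approximation with common poles

### 2.1 Setting

A *pole set* $\Lambda$ is a finite multiset in $\widehat{\mathbb C}\setminus K$, and $|\Lambda|$ is its size. In $\Lambda+\Lambda'$ and $2\Lambda$, multiplicities are added. Let $\mathcal R(\Lambda)$ be the space of rational functions whose poles, counted with multiplicity, lie in $\Lambda$. Its dimension is $|\Lambda|+1$. For a continuous $G:K\to\mathbb C^m$, set
$$
\|G\|_K=\max_K|G|,\qquad \Delta(G,\Lambda)=\min_{R\in\mathcal R(\Lambda)^m}\|G-R\|_K,\qquad \Delta_n(G)=\inf_{|\Lambda|\le n}\Delta(G,\Lambda).
$$
Here and below $|\cdot|$ is the Euclidean or Hilbert space norm.

Unless stated otherwise, $K$ is a *continuum*, that is, a connected compact set with more than one point. Discs, half-discs, intervals and contours are examples. Lines and half-planes are covered by a Möbius map.

Gaussian vectors and matrices have independent standard complex entries, so $\mathbb P(|g_i|\le t)=1-e^{-t^2}$. A prime on a random vector or matrix denotes an independent copy. We fix $n\ge1$, $\varepsilon>0$ and $0<\delta<1$.

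### 2.2 Hankel operators

Let $H^2$ be the Hardy space of the unit disc $\mathbb D$, and let $P_-$ be the orthogonal projection onto $H^2_-=L^2\ominus H^2$. A bounded $\mathbb C^m$-valued function $\psi$ on the circle defines
$$
\Gamma_\psi:H^2\to(H^2_-)^m,\qquad \Gamma_\psi x=P_-(\psi x).
$$
Write $\sigma_{k+1}(\Gamma)$ for the distance from $\Gamma$ to the operators of rank at most $k$. We use the vector-valued theorems of Nehari and of Adamyan, Arov and Krein [1, 15, 19]:
$$
\|\Gamma_\psi\|=\min_{\Psi\in (H^\infty)^m}\|\psi-\Psi\|_\infty,\qquad \sigma_{k+1}(\Gamma_\psi)=\inf_c\|\Gamma_{c\psi}\|. \tag{1}
$$
The infimum runs over Blaschke products of degree at most $k$. The second identity is usually stated as approximation by Hankel operators of rank at most $k$. By Beurling's theorem, their kernels have the form $cH^2$.

Each component $D_j$ of $\widehat{\mathbb C}\setminus K$ is simply connected. Fix conformal maps $\varphi_j:\mathbb D\to D_j$. Their radial limits exist almost everywhere and lie in $K$. Define
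$$
G^j=G\circ\varphi_j,\qquad H_G=\bigoplus_j\Gamma_{G^j}.
$$
The map $G\mapsto H_G$ is linear, and $\|H_G\|\le\|G\|_K$.

Let $b^\Lambda_j$ be the Blaschke product with zeros $\varphi_j^{-1}(\Lambda\cap D_j)$. For $R\in\mathcal R(\Lambda)^m$,
$$
b_j^\Lambda R^j\in (H^\infty)^m,\qquad \Gamma_{R^j}=0\ \text{ on } b_j^\Lambda H^2,\qquad \operatorname{rank}H_R\le|\Lambda|. \tag{2}
$$

The next statement converts Hankel norms into uniform norms. It combines (1) with the estimate for sums of principal parts introduced by Gonchar and Grigoryan [9], which Danchenko [4] proved with linear growth on arbitrary continua. We include a short proof by area integrals, in the style of Dyn'kin [6].

**Proposition 2.1.** *Let $R\in\mathcal R(\Lambda_0)^m$, and suppose that $\|\Gamma_{b_j^\Lambda R^j}\|\le\eta$ for all $j$. Then*
$$
\Delta(R,\Lambda)\le12\,(|\Lambda_0|+|\Lambda|)\,\eta .
$$

## 3 Random sketching

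### 3.1 Approximate null vectors

In a linear space of matrices, every element maps the kernel of an element of maximal rank into the range of that element. This observation goes back to Flanders [8]. We need a version for approximate ranks, valid for null vectors chosen after the random element has been seen.

**Proposition 3.1.** *Let $X,Y$ be Hilbert spaces with $\dim X>n$. Let $H(g)=\sum_{i=1}^d g_iH_i$, where the $H_i:X\to Y$ are bounded and $g$ is Gaussian. With probability at least $1-\delta$ over $(g,g')$, the following holds. If $H(g)$ is within $\varepsilon$ of an operator of rank at most $n$, then*
$$
|\langle H(g')x,y\rangle|\le5\sqrt{(n+1)/\delta}\;\varepsilon
$$
*for all unit vectors $x,y$ with $|H(g)x|\le\varepsilon$ and $|H(g)^*y|\le\varepsilon$.*

The proof controls all pairs $(x,y)$ through one plurisubharmonic function, the logarithm of a volume on the graph of $H(g)$. It uses complex uniform convexity [5], which also enters the related lower Khintchine inequalities of Pisier and Ricard [16].

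### 3.2 Independent probes

If one probe is nearly rational, then another one usually is too.

**Proposition 3.2.** *For a Gaussian vector $g\in\mathbb C^N$,*
$$
\mathbb P\big(\Delta_n(g^{\mathrm T}F)\le\varepsilon\ \text{ and }\ \Delta_{2n}(g'^{\mathrm T}F)>2\varepsilon/\sqrt\delta\big)\le\delta .
$$

Two standard facts lead from probes back to $F$.

**Proposition 3.3.**

*(a) If $p$ is a seminorm, $g$ is Gaussian and $\mathbb P(p(g)\le a)\ge1/2$, then $\mathbb E\,p(g)^2\le4a^2$.*

*(b) If a random vector $\xi$ satisfies $\mathbb E\,\xi\xi^*=I$, then $\Delta(F,\Lambda)^2\le\mathbb E\,\Delta(\xi^{\mathrm T}F,\Lambda)^2$ for every fixed $\Lambda$.*

## 4 Common poles from a sketch

### 4.1 One probe

Put $\bar\Delta(F,\Lambda)=\big(\mathbb E_{g'}\Delta(g'^{\mathrm T}F,\Lambda)^2\big)^{1/2}$.

**Theorem 4.1.** *Let $K$ be a continuum, $F:K\to\mathbb C^N$ a continuous function and $g$ a Gaussian vector. With probability at least $1-\delta$, every pole set with $|\Lambda|\le n$ and $\Delta(g^{\mathrm T}F,\Lambda)\le\varepsilon$ satisfies*
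$$
\Delta(F,2\Lambda)\le\bar\Delta(F,2\Lambda)\le C_0\,n^{3/2}\delta^{-1/2}\varepsilon .
$$
*One may take $C_0=2000$.*

We have not optimized the constant. The theorem justifies the following procedure.

1. Draw $g$ and approximate $g^{\mathrm T}F$ on $K$ within $\varepsilon$ by any scalar method.
2. Double the poles $\Lambda$ of this approximant.
3. Approximate $F$ from the linear space $\mathcal R(2\Lambda)^N$.

In step 3, interpolation at Fekete points of $\mathcal R(2\Lambda)$ uses at most $2n+1$ evaluations of $F$. It multiplies the error by at most $2n+2$.

At a rational function with exactly the poles $\Lambda$, the tangent space to the rational functions of degree $|\Lambda|$ is $\mathcal R(2\Lambda)$. Pole doubling has been used in scalar approximation, see [3, 20]. Theorem 4.1 says that this tangent space, taken at an approximant of one probe, nearly contains all the components of $F$.

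**Remark 4.2.** The degree and the tolerance may also be chosen after seeing the probe. Apply the theorem for all $n,k\ge1$, with tolerance $2^{-k}\varepsilon$ and failure probability $\delta/(n(n+1)k(k+1))$. The bound grows by a factor $O(nk)$.

For a matrix-valued function, a rank-one probe requires only matrix-vector products.

**Corollary 4.3.** *Let $F$ be matrix-valued, with the Frobenius norm, and let $u,v$ be independent Gaussian vectors. With probability at least $1-\delta$, every pole set with $|\Lambda|\le n$ and $\Delta(u^{\mathrm T}Fv,\Lambda)\le\varepsilon$ satisfies $\Delta(F,4\Lambda)\le Cn^3\delta^{-1}\varepsilon$, where $C$ is an absolute constant.*

### 4.2 Several probes

**Theorem 4.4.** *Let $K$ and $F$ be as in Theorem 4.1, and let $\Omega\in\mathbb C^{\ell\times N}$ be Gaussian. With probability at least $1-\delta$, for every pole set with $|\Lambda|\le n$ and $\Delta(\Omega F,\Lambda)\le\varepsilon$ there is a pole set $\Lambda'$ such that*
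$$
|\Lambda'|\le\lfloor n/\ell\rfloor,\qquad \Delta(F,\Lambda+\Lambda')\le Cn^{5/2}\delta^{-1/2}\varepsilon .
$$
*Here $C$ is an absolute constant.*

For $\ell>n$ the set $\Lambda'$ is empty, so the poles of the sketch need no correction. For $\ell\le n$ the additional poles in this theorem may depend on $F$. The doubled set $2\Lambda$ is always available as an explicit alternative, by Theorem 4.1 applied to one row of $\Omega$.

### 4.3 Arbitrary target sets

On sets that need not be connected, including finite sample sets, we control the linearized error.

**Proposition 4.5.** *Let $K$ be any compact set and $\mu$ a fixed finite positive measure on $K$. With probability at least $1-\delta$, the following holds for all polynomials $p,q$ of degree at most $n$ such that $q$ has no zeros on $K$ and $\|g^{\mathrm T}F-p/q\|_K\le\varepsilon$. There is a vector polynomial $P$ of degree at most $2n$ with*
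$$
\int\Big|F-\frac P{q^2}\Big|^2|q|^2\,d\mu\le\frac{200(n+1)}\delta\,\varepsilon^2\int|q|^2\,d\mu .
$$

## 5 Extremal examples

### 5.1 Number of poles

The first example shows that the pole counts in Theorems 4.1 and 4.4 are exact. It uses the parameter count of simultaneous Padé approximation, which is familiar in rational function reconstruction [11].

**Proposition 5.1.** *Let $1\le\ell\le n$ and $m=n+\lfloor n/\ell\rfloor$, and let $K$ be any compact set with more than $m$ points. For every $L>0$ there are a vector polynomial $F$ and a tolerance $\varepsilon>0$ such that*
$$
\mathbb P\big(\Delta_n(\Omega F)<\varepsilon\big)\ge1-\delta,\qquad \Delta_{m-1}(F)\ge L\varepsilon .
$$

### 5.2 Error factor

Polynomial growth in $n$ is unavoidable in Theorem 4.1, and the power of $\delta$ is optimal.

**Proposition 5.2.** *Let $K$ be the unit circle and $\delta\le1/2$. There are $F$ and $\varepsilon$ such that, with probability greater than $\delta$, some pole set with $|\Lambda|=n$ satisfies*
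$$
\Delta(g^{\mathrm T}F,\Lambda)\le\varepsilon,\qquad \Delta(F,2\Lambda)\ge\sqrt{(n+1)/(8\delta)}\;\varepsilon .
$$

### 5.3 Disconnected sets

On a finite set, a pole with a tiny residue can remove a cluster of points from the problem. The exponentially many ways of doing so allow an approximant to overfit the probe.

**Proposition 5.3.** *Let $k\ge1$, $m=2k+2$ and $n=3k+2$. There are a set $K$ of $4m$ points, a function $F:K\to\mathbb C^{2m+1}$ and a tolerance $\varepsilon$ such that, with probability at least $1/8$, some pole set with $|\Lambda|=n$ satisfies*
$$
\Delta(g^{\mathrm T}F,\Lambda)\le\varepsilon,\qquad \Delta(F,2\Lambda)\ge\tfrac12e^{m/16}\varepsilon .
$$

## 6 Conclusions and future work

On a continuum, an accurate degree-$n$ approximant of $\ell$ Gaussian probes certifies an approximant of the full function with $n+\lfloor n/\ell\rfloor$ poles, and in general certifies none with fewer. For one probe, the missing poles are obtained by squaring the denominator.

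Several questions remain. The optimal power of $n$ in Theorem 4.1 lies between $1/2$ and $3/2$. For $1<\ell\le n$, it would be useful to compute the $\lfloor n/\ell\rfloor$ additional poles from the sketch alone. Finally, our uniform bounds assume that the sketch is resolved on the whole continuum. We do not prove that a particular algorithm achieves this, and we do not treat rounding errors.

## Appendix

### Proof of Proposition 2.1

Fix $z_0\in K$ and a component $D_j$ that meets $\Lambda_0$. By (1) there is $\Psi\in(H^\infty)^m$ with $\|b_j^\Lambda R^j-\Psi\|_\infty\le\eta$. Put
$$
E=R^j-\Psi/b_j^\Lambda,\qquad b=b_j^{\Lambda_0+\Lambda},\qquad k=\deg b .
$$
Then $\Theta=bE$ is holomorphic in $\mathbb D$ and bounded by $\eta$.

Let $S_j$ be the rational function that has the principal parts of $E\circ\varphi_j^{-1}$ in $D_j$, has no other poles, and vanishes at $z_0$. Then $R-\sum_jS_j\in\mathcal R(\Lambda)^m$. It suffices to show that $|S_j(z)|\le12k\eta$ for $z\in K\setminus\{z_0\}$.

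The function $\chi=(\varphi_j-z)/(\varphi_j-z_0)$ is holomorphic, univalent and zero-free in $\mathbb D$. By Koebe's theorem, $|\chi'/\chi|\le4/(1-|w|^2)$. Apply the residue theorem on the sphere to $S_j(\zeta)\,d\log\frac{\zeta-z}{\zeta-z_0}$. This gives
$$
S_j(z)=-\frac1{2\pi i}\lim_{t\to1}\oint_{|w|=t}\frac{\Theta\chi'}{b\chi}\,dw .
$$
Write $1/b=(1-|b|^2)^2/b+\bar b\,(2-|b|^2)$. The first term contributes $O(1-t)$. Green's formula for the second term yields
$$
|S_j(z)|\le\frac{8\eta}\pi\int_{\mathbb D}|b'|\,\frac{1-|b|^2}{1-|w|^2}\,dA .
$$
Since $b$ covers the disc $k$ times, $\int|b'|^2dA=\pi k$, and $v=1-|b|^2$ satisfies $\int|\nabla v|^2dA=2\pi k$. Hardy's inequality for functions vanishing on the circle states that
$$
\int_{\mathbb D}\frac{v^2}{(1-|w|^2)^2}\,dA\le\int_{\mathbb D}|\nabla v|^2\,dA .
$$
By the Cauchy–Schwarz inequality, $|S_j(z)|\le8\sqrt2\,k\eta\le12k\eta$. ∎

### Proof of Proposition 3.1

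By scaling, assume $\varepsilon=1$. Set $m=n+1$ and $\rho=\sqrt{\delta/m}$. Define $T(g):X\to X\oplus Y$ by $T(g)x=(x,H(g)x)$, and let
$$
u(g)=\sup\ \log|T(g)e_1\wedge\dots\wedge T(g)e_m|,
$$
where the supremum runs over orthonormal $m$-tuples. The function $u$ is continuous, and $0\le u(g)\le m\log(1+\|H(g)\|)$. Consider
$$
J(g,g')=\frac1{2\pi}\int_0^{2\pi}u(g+\rho e^{i\theta}g')\,d\theta-u(g).
$$

*Step 1: a mean value inequality.* Let $w$ be a zero-free polynomial with values in a Hilbert space. Let $w_\perp$ be the component of $w'(0)$ orthogonal to $w(0)$. We claim that
$$
\frac1{2\pi}\int_0^{2\pi}\log|w(\rho e^{i\theta})|\,d\theta\ge\frac12\log\big(|w(0)|^2+\rho^2|w_\perp|^2\big). \tag{3}
$$
Let $\phi$ be the outer function on $|s|<\rho$ with boundary modulus $|w|$. The left side of (3) equals $\log|\phi(0)|$. The function $v=w/\phi$ has norm one on the boundary, so $|v(0)|^2+\rho^2|v'(0)|^2\le1$. The component of $v'(0)$ orthogonal to $w(0)$ is $w_\perp/\phi(0)$. This proves (3).

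*Step 2: $J$ is usually small.* For an orthonormal tuple, apply (3) to
$$
w(s)=T(g+sg')e_1\wedge\dots\wedge T(g+sg')e_m, \tag{4}
$$
which satisfies $|w|\ge1$. Taking the supremum over tuples gives $J\ge0$.

For $c\ge1$ we have $T(cg)=\operatorname{diag}(I,cI)\,T(g)$, and hence $u(cg)\le u(g)+m\log c$. The vector $g+\rho e^{i\theta}g'$ has the law of $\sqrt{1+\rho^2}\,g$. Therefore $\mathbb EJ\le m\rho^2/2=\delta/2$, and
$$
\mathbb P(J\ge1/2)\le\delta .
$$

*Step 3: a nearly maximal subspace through $x$.* Let $H=H(g)$, $x$ and $y$ satisfy the hypotheses, and write $T=T(g)$. Fix $\tau>0$. Choose an $m$-dimensional subspace $V$ whose volume is expanded by $T$ by a factor at least $e^{u(g)-\tau}$.

The space $V$ meets the kernel of any operator of rank at most $n$. Hence the smallest singular value of $T|_V$ is at most $\sqrt2$. Let $V_0$ be the span of the other $n$ right singular vectors, and let $V_1$ be an $m$-dimensional space containing $V_0$ and $x$. Since $|Tv|\ge|v|$ for all $v$, the volume expansion on $V_1$ is at least that on $V_0$. Thus (4), formed with an orthonormal basis of $V_1$, satisfies
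$$
\log|w(0)|\ge u(g)-\tau-\tfrac12\log2. \tag{5}
$$

*Step 4: the transverse derivative.* A change of basis in $V_1$ multiplies $w$ by a constant. To estimate $|w_\perp|/|w(0)|$, we may therefore take $e_1=x$ and make the vectors $a_i=Te_i$ mutually orthogonal.

The vector $\zeta=(-H^*y,y)$ is orthogonal to the range of $T$. Both $\zeta$ and $a_1$ have norm at most $\sqrt2$. The product $\xi=\zeta\wedge a_2\wedge\dots\wedge a_m$ is orthogonal to $w(0)$, and to every term of $w'(0)$ that contains $a_1$. The remaining term gives
$$
\langle w'(0),\xi\rangle=\langle H(g')x,y\rangle\prod_{i\ge2}|a_i|^2 .
$$
Consequently
$$
\frac{|w_\perp|}{|w(0)|}\ge\frac{|\langle H(g')x,y\rangle|}{|a_1|\,|\zeta|}\ge\frac12|\langle H(g')x,y\rangle| .
$$
Combine this with (3) and (5), and let $\tau\to0$:
$$
J\ge\tfrac12\log\Big(1+\tfrac14\rho^2|\langle H(g')x,y\rangle|^2\Big)-\tfrac12\log2 .
$$
If $|\langle H(g')x,y\rangle|>5/\rho$, then $J>\frac12\log\frac{29}8>\frac12$. The assertion therefore holds on the event $\{J<1/2\}$. ∎

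### Proof of Proposition 3.2

For a unit vector $v\in\mathbb C^2$, write $f_v=(v_1g+v_2g')^{\mathrm T}F$. Let $(v,v^\perp)$ be the columns of an independent Haar unitary matrix. The pair $(f_v,f_{v^\perp})$ has the law of $(g^{\mathrm T}F,g'^{\mathrm T}F)$.

Condition on $(g,g')$, and suppose that the event occurs for some frame $(v_0,v_0^\perp)$. Let $v=\alpha v_0+\beta v_0^\perp$ be any unit vector with $\Delta_n(f_v)\le\varepsilon$. Then
$$
|\beta|\,\Delta_{2n}(f_{v_0^\perp})\le\Delta_n(f_v)+|\alpha|\,\Delta_n(f_{v_0})\le2\varepsilon,
$$
so $|\beta|^2<\delta$. For a uniformly distributed $v$, the variable $|\beta|^2$ is uniform on $[0,1]$. The conditional probability of the event is thus at most $\delta$. ∎

### Proof of Proposition 3.3

(a) Let $\sigma=\max_{|v|=1}p(v)$, which we may assume positive. Some linear functional of norm $\sigma$ is dominated by $p$. Hence $1/2\le1-e^{-a^2/\sigma^2}$, that is, $\sigma^2\le a^2/\log2$. Gaussian isoperimetry gives $\mathbb P(p(g)>a+s)\le\frac12e^{-s^2/\sigma^2}$. It follows that $\mathbb E(p(g)-a)_+^2\le\sigma^2/2\le a^2$, which implies the claim.

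(b) By the minimax theorem, there is a probability measure $\mu$ on $K$ such that
$$
\Delta(F,\Lambda)^2=\sum_{i=1}^N\operatorname{dist}_{L^2(\mu)}(F_i,\mathcal R(\Lambda))^2 .
$$
Orthogonal projection is linear, so this sum equals $\mathbb E\operatorname{dist}_{L^2(\mu)}(\xi^{\mathrm T}F,\mathcal R(\Lambda))^2$. The $L^2(\mu)$ distance is at most the uniform distance. ∎

### Proof of Theorem 4.1

Write $f=g^{\mathrm T}F$ and $h=g'^{\mathrm T}F$. Apply Proposition 3.1 to $H(g)=H_f$, together with Proposition 3.2, each with failure probability $\delta/4$. By Markov's inequality, for all $g$ outside a set of probability at most $\delta$, both conclusions hold for a set of $g'$ of probability at least $1/2$. Fix such $g$ and $g'$.

Let $|\Lambda|\le n$, and let $r\in\mathcal R(\Lambda)$ satisfy $\|f-r\|_K\le\varepsilon$. By (2), $H_f$ is within $\varepsilon$ of the operator $H_r$ of rank at most $n$.

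Fix $j$, put $b=b_j^\Lambda$, and take unit vectors $x_0\in H^2$ and $y_0\in H^2_-$. In the $j$-th summands, set $x=bx_0$ and $y=\bar by_0$. Since $br^j\in H^\infty$, we have $H_rx=0$ and $H_r^*y=0$. Hence $|H_fx|\le\varepsilon$ and $|H_f^*y|\le\varepsilon$. Moreover, $\langle H_hx,y\rangle=\langle b^2h^jx_0,y_0\rangle$. Proposition 3.1 now gives
$$
\|\Gamma_{b_j^{2\Lambda}h^j}\|\le10\sqrt{(n+1)/\delta}\;\varepsilon\qquad\text{for all }j .
$$

By Proposition 3.2, there is a rational function $\tilde r$ with at most $2n$ poles such that $\|h-\tilde r\|_K\le5\varepsilon/\sqrt\delta$. Thus $\|\Gamma_{b_j^{2\Lambda}\tilde r^j}\|\le20\sqrt{n/\delta}\,\varepsilon$ for all $j$. Proposition 2.1 yields
$$
\Delta(h,2\Lambda)\le5\varepsilon/\sqrt\delta+12\cdot4n\cdot20\sqrt{n/\delta}\,\varepsilon\le1000\,n^{3/2}\delta^{-1/2}\varepsilon .
$$
For fixed $g$ and $\Lambda$, the left side is a seminorm in $g'$, and the bound holds with probability at least $1/2$. Both parts of Proposition 3.3 now apply and give the result. ∎

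### Proof of Corollary 4.3

The exceptional events above are jointly measurable in the function and the probes, so we may condition on either vector.

Given $v$, apply Theorem 4.1 to $Fv$ with probe $u$ and failure probability $\delta/2$. Every admissible $\Lambda$ then satisfies $\bar\Delta(Fv,2\Lambda)\le\varepsilon_1$, where $\varepsilon_1=C_0n^{3/2}(2/\delta)^{1/2}\varepsilon$. For each such $\Lambda$, we get $\Delta(u'^{\mathrm T}Fv,2\Lambda)\le2\varepsilon_1$ with probability at least $3/4$ over $u'$.

Given $u'$, apply Theorem 4.1 to $F^{\mathrm T}u'$ with probe $v$ and parameters $(2n,2\varepsilon_1,\delta/8)$. For all $v$ outside a set of probability at most $\delta/2$, its conclusion holds with probability at least $3/4$ over $u'$.

Outside the two exceptional sets, each admissible $\Lambda$ therefore satisfies $\bar\Delta(F^{\mathrm T}u',4\Lambda)\le Cn^3\delta^{-1}\varepsilon$ with probability at least $1/2$ over $u'$. The left side is a seminorm in $u'$. Apply Proposition 3.3(a), and then (b) with $\xi=u'\otimes v'$. ∎

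### Proof of Theorem 4.4

Let $a=10\sqrt{(n+1)/\delta}\,\varepsilon$. Apply Proposition 3.1 to $H(\Omega)=H_{\Omega F}$ with failure probability $\delta/4$. For all $\Omega$ outside a set of probability at most $\delta/2$, its conclusion holds with the bound $a$ for a set of $\Omega'$ of probability at least $1/2$. Apply also Theorem 4.1 to the first row of $\Omega$, with failure probability $\delta/2$. Fix $\Omega$ outside both exceptional sets.

Let $|\Lambda|\le n$, and let $R\in\mathcal R(\Lambda)^\ell$ satisfy $\|\Omega F-R\|_K\le\varepsilon$. Fix $j$ and put
$$
b=b_j^\Lambda,\qquad n_j=\deg b,\qquad k_j=\lfloor n_j/\ell\rfloor,\qquad A_t=\Gamma_{bF_t^j}\quad(1\le t\le N).
$$
The space $Z=\ker\Gamma_{R^j}^*$ has codimension at most $n_j$ in $(H^2_-)^\ell$.

For unit vectors $y=(y_1,\dots,y_\ell)\in Z$ and $x_0\in H^2$, the pair $(bx_0,y)$ is admissible in Proposition 3.1. Taking the supremum over $x_0$ shows that $|\sum_{i,t}\overline{\Omega'_{it}}A_t^*y_i|\le a$ with probability at least $1/2$. By Proposition 3.3(a),
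$$
\sum_{i=1}^\ell\langle Wy_i,y_i\rangle\le4a^2|y|^2\quad\text{for all }y\in Z,\qquad\text{where } W=\sum_tA_tA_t^*. \tag{6}
$$

Suppose that the spectral subspace of $W$ for $(4a^2,\infty)$ contained a subspace $U$ of dimension $k_j+1$. Then $\dim U^\ell>n_j$, so $U^\ell$ would contain a nonzero vector of $Z$. This contradicts (6). Hence the row operator $[A_1,\dots,A_N]$ has $\sigma_{k_j+1}\le2a$.

Each $A_t$ has a symmetric matrix in the standard bases. The transpose of the row operator is therefore $\Gamma_{bF^j}$, which has the same singular values. By (1) there is a Blaschke product $c_j$ of degree at most $k_j$ with
$$
\|\Gamma_{c_jbF^j}\|\le3a .
$$
Let $\Lambda'$ consist of the images under $\varphi_j$ of the zeros of $c_j$, for all $j$. Then $|\Lambda'|\le\sum_jk_j\le\lfloor n/\ell\rfloor$.

Theorem 4.1 provides $\tilde R\in\mathcal R(2\Lambda)^N$ with $\|F-\tilde R\|_K\le\varepsilon_1$, where $\varepsilon_1=C_0n^{3/2}(2/\delta)^{1/2}\varepsilon$. Proposition 2.1, applied to $\tilde R$ and $\Lambda+\Lambda'$, gives
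$$
\Delta(F,\Lambda+\Lambda')\le\varepsilon_1+48n\,(3a+\varepsilon_1)\le Cn^{5/2}\delta^{-1/2}\varepsilon . \qquad ∎
$$

### Proof of Proposition 4.5

If $\mu$ is supported on at most $n$ points, interpolation makes the left side zero. Otherwise, let $X\subset L^2(\mu)$ be the $(n+1)$-dimensional space of polynomials of degree at most $n$. For a continuous function $f$, define $M_f:X\to X^\perp$ by $M_fx=P_{X^\perp}(fx)$. Then $\|M_f\|\le\|f\|_K$.

Apply Proposition 3.1 to $M_{g^{\mathrm T}F}$ with failure probability $\delta/2$. For all $g$ outside a set of probability at most $\delta$, its conclusion holds with probability at least $1/2$ over $g'$.

Let $r=p/q$ be as in the statement. Since $M_rq=0$, the rank of $M_r$ is at most $n$. The space $V=\{P/q:\deg P\le2n\}$ contains both $X$ and $rX$. Thus every $y\perp V$ lies in $X^\perp$ and satisfies $M_r^*y=0$. Taking $x=q/\|q\|_{L^2(\mu)}$, we obtain
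$$
\operatorname{dist}_{L^2(\mu)}(q\,g'^{\mathrm T}F,V)\le5\sqrt{2(n+1)/\delta}\;\varepsilon\,\|q\|_{L^2(\mu)}
$$
with probability at least $1/2$. The expected square of the left side is $\sum_t\operatorname{dist}_{L^2(\mu)}(qF_t,V)^2$. Proposition 3.3(a) completes the proof. ∎

### Proof of Proposition 5.1

Let $k=\lfloor n/\ell\rfloor$ and $F(z)=(1,\rho z,\dots,(\rho z)^m)$, with $0<\rho<1$. In the variable $w=\rho z$, the probes are $f_i(w)=\sum_{t=0}^m\Omega_{it}w^t$.

We seek $Q(w)=1+\sum_{j=1}^nQ_jw^j$ such that the coefficients of $w^{n+1},\dots,w^m$ vanish in every $Qf_i$. This is a linear system with $\ell k\le n$ equations. Its matrix has the entry $\Omega_{i,n+s-j}$ in row $(i,s)$ and column $j$, where $1\le s\le k$.

For the special choice $f_i=w^{n-(i-1)k}$, the rows are distinct coordinate vectors. The matrix therefore has full row rank almost surely. This gives polynomials $P_i$ of degree at most $n$ with $f_i-P_i/Q=O(w^{m+1})$. Hence, almost surely, $\Delta_n(\Omega F)=O(\rho^{m+1})$ as $\rho\to0$.

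Now fix $m+1$ points of $K$. The square matrix of values of $F$ at these points has smallest singular value at least $c\rho^m$, with $c>0$ independent of $\rho$. The values of an approximant with at most $m-1$ poles form a matrix of rank at most $m$. Thus $\Delta_{m-1}(F)\ge c\rho^m/\sqrt{m+1}$. Take $\varepsilon=\rho^{m+1/2}$ with $\rho$ small enough. ∎

### Proof of Proposition 5.2

Choose $\lambda_0,\dots,\lambda_n\in\mathbb D$ whose Blaschke factors $b_i$ satisfy $\prod_{i\ne t}|b_i(\lambda_t)|^2\ge1/2$ for each $t$. Points with distinct arguments and modulus close enough to one will do. Let $F=(1/b_0,\dots,1/b_n)$ and $\varepsilon^2=2\delta/(n+1)$.

With probability $1-e^{-2\delta}>\delta$, some index $t$ has $|g_t|\le\varepsilon$. Then $\Lambda=\{\lambda_i:i\ne t\}$ satisfies $\Delta(g^{\mathrm T}F,\Lambda)\le\varepsilon$. Put $b=\prod_{i\ne t}b_i$. For $r\in\mathcal R(2\Lambda)$, the function $b^2r$ is holomorphic on the closed disc. By the maximum principle,
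$$
\|1/b_t-r\|_K=\|b^2-b_tb^2r\|_K\ge|b(\lambda_t)|^2\ge\tfrac12=\sqrt{(n+1)/(8\delta)}\;\varepsilon . \qquad ∎
$$

### Proof of Proposition 5.3

Let $\omega_1,\dots,\omega_m$ be the $m$-th roots of unity, and let $\theta>0$ be small. For $a=(i,s)$ with $s\in\{0,1\}$, put $z_a=\omega_i+s\theta$. The set $K$ is the union of the $2m$ pairs $\{z_a,z_a+\theta^6\}$. The components of $F$ are $z^k/\theta$ and the indicators $\mathbf 1_a$ of the pairs. The probe is
$$
f=g_0z^k/\theta+\sum_ag_a\mathbf 1_a .
$$

*Step 1: a favourable selection of pairs.* By the Gilbert–Varshamov bound, there are $T\ge e^{m/8}$ words $s\in\{0,1\}^m$ at mutual Hamming distance at least $m/4$. The variables $Y_s=m^{-1/2}\sum_i\omega_ig_{(i,s_i)}$ are standard complex Gaussians with correlations in $[0,3/4]$. Let $t^2=1/(4T)$. For distinct words $s,s'$,
$$
\mathbb P(|Y_s|\le t)\ge\tfrac78t^2,\qquad \mathbb P(|Y_s|\le t,\ |Y_{s'}|\le t)\le\tfrac{16}7t^4 .
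$$
By Bonferroni's inequality, some word has $|Y_s|\le t$ with probability at least $\frac7{32}-\frac1{14}>\frac18$.

Restrict $g$ to a compact subset of this event on which $g_0\ne0$ and whose probability is at least $1/8$. The $O(\cdot)$ terms below are uniform on this subset as $\theta\to0$. Call the pairs $(i,s_i)$ *selected*, and set $\varepsilon=2t/\sqrt m=(Tm)^{-1/2}$.

*Step 2: approximation of the probe.* Interpolate the values $g_{(i,s_i)}$ at the points $\omega_i$, and drop the leading term $Y_sz^{m-1}/\sqrt m$. This gives a polynomial $U$ of degree at most $2k$ with $|U(\omega_i)-g_{(i,s_i)}|\le\varepsilon/2$.

Write $U=U_0+z^kU_1$, where $U_0$ and $U_1$ have degree at most $k$. With $A=g_0/\theta$ and $q=1-U_1/A$,
$$
r_0=\frac{Az^k+U_0}q=Az^k+U+O(\theta)\qquad\text{for }|z|\le2 .
$$
For each unselected $a=(i,1-s_i)$, let $\kappa_a(z)=\theta^4/(z-z_a+\theta^4)$. This function takes the values $1$ and $(1+\theta^2)^{-1}$ on its own pair, and is $O(\theta^3)$ elsewhere on $K$. Therefore
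$$
r=r_0+\sum_{a\text{ unselected}}\big(g_a-U(\omega_i)\big)\kappa_a
$$
satisfies $\|f-r\|_K\le\varepsilon/2+O(\theta)\le\varepsilon$ for small $\theta$.

Let $\Lambda$ consist of the $m$ poles of the $\kappa_a$, the zeros of $q$, and $\infty$ with multiplicity $k-\deg q$. Then $r\in\mathcal R(\Lambda)$ and $|\Lambda|=m+k=n$.

*Step 3: failure for $F$.* Let $S\in\mathcal R(2\Lambda)$ satisfy $\|S\|_K\le2$. Write
$$
S=P/q^2+\sum_a(\alpha_a\kappa_a+\beta_a\kappa_a^2),\qquad \deg P\le2k,
$$
and let $M=\max_a\max(|\alpha_a|,|\beta_a|)$.

The values of $S$ at the $m$ selected points $z_{(i,s_i)}$ show that $P/q^2=O(1+\theta^3M)$ on $K$. Its two values on each unselected pair then give $M=O(\theta^{-2})(1+\theta^3M)$. Hence $M=O(\theta^{-2})$, and $S=P/q^2+O(\theta)$ at the selected points.

We may assume $\Delta(F,2\Lambda)\le1$, since otherwise the claim is immediate. Apply the last conclusion to the components of a best approximant that correspond to the $m$ selected indicators. Evaluate them at the $m$ selected points. The $m\times m$ identity matrix is then within Frobenius distance $\sqrt m\,\Delta(F,2\Lambda)+O(\theta)$ of a matrix of rank at most $2k+1=m-1$. This distance is at least one, so for small $\theta$,
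$$
\Delta(F,2\Lambda)\ge\frac1{2\sqrt m}=\frac{\sqrt T}2\,\varepsilon\ge\frac12e^{m/16}\varepsilon . \qquad ∎
$$
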